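\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{palatino,amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Mel}{M^{m:l}}

\title{Why Does Energy Balance Predict Forced Responses?\\ A Short Proof of the Melnikov Criterion for Backbone Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A periodic orbit of a conservative mechanical system may or may not survive the addition of weak damping and periodic forcing. Cenedese and Haller showed that, for a normal orbit in any number of degrees of freedom, a scalar Melnikov function governs the outcome. Their proof factorises the monodromy matrix in adapted frames and then performs a rescaled Lyapunov--Schmidt reduction. Here we prove the same theorem with neither step. We append the exact energy balance to the periodicity equations and apply the implicit function theorem once, its hypothesis amounting to the invertibility of a $2\times2$ matrix. The argument covers both types of normal orbits, all resonance orders and all parametrisations of the backbone curve. It also yields uniqueness and non-existence in neighbourhoods that do not shrink with the perturbation.
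\end{abstract}

\section{Introduction}

The resonance peaks of a lightly damped structure often follow families of periodic orbits of the undamped, unforced structure. These families are the nonlinear normal modes of vibration theory \cite{Rosenberg,Kerschen}, and their amplitude--frequency plots are known as backbone curves. In practice, the orbits that matter for the forced response are selected by an energy argument: over one cycle, the forcing must supply what the damping removes \cite{Hill}. This balance is clearly necessary for periodicity. It is, however, a single scalar condition, so its sufficiency in a phase space of high dimension requires proof.

For one degree of freedom, such a proof is provided by the subharmonic Melnikov method \cite{Melnikov,GH}. Cenedese and Haller \cite{CH} extended the method to any number of degrees of freedom without assuming integrability. Their main result, Theorem 3.1 of \cite{CH}, states that a normal periodic orbit persists at each simple zero of a Melnikov function and fails to persist when that function has no zeros. Their later stability analysis \cite{CH2} takes this theorem as its starting point.

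The only proof of the full theorem that we know is the original one, which builds on Rhouma and Chicone \cite{RC}. It first constructs two moving frames that bring the monodromy matrix to block form. It then introduces coordinates around the orbit, rescales them by the perturbation parameter and eliminates all but one equation with the implicit function theorem. Next, it identifies the leading term of the remaining equation with the Melnikov integral, using variation of constants and a transport formula for the energy gradient. A second use of the implicit function theorem produces the orbit. Energy balance enters \cite{CH} only afterwards, as an interpretation of the result.

In neighbouring problems, the energy has long been used more directly. Trading one periodicity equation for a first integral, and dividing a degenerate equation by the small parameter, are devices of Poincar\'e \cite{Poincare}; see also Lewis \cite{Lewis} on first integrals in perturbation problems. The closest precedent for our argument is the proof of Theorem 1 by Granados, Hogan and Seara \cite{GHS}. For a planar, piecewise smooth oscillator, they replace one component of a return map by the energy increment divided by the small parameter. Motonaga and Yagasaki \cite{MY} obtain necessary conditions for persistence from first integrals in any dimension. Finally, Sepulchre and MacKay \cite{SM} and Mu\~noz-Almaraz \textit{et al.} \cite{MA} continue conservative orbits by adding an artificial term along the energy gradient, whose coefficient is then forced to vanish.

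In this paper, we combine the energy equation of \cite{GHS} with the artificial coefficient of \cite{SM,MA} to prove the theorem of \cite{CH} in about a page. Neither device is new. Our contribution is the observation that, together, they make the persistence problem regular in the original variables, so that no frames, rescaling or reduction are needed. We use no result of \cite{CH}, and rely only on the implicit function theorem and the smooth dependence of solutions on their data.

We first fix the setting and state the theorem. We then discuss its meaning for mechanical systems and clarify one of its clauses on an example. The proof is given in Appendix \ref{app}.

\section{Setup}

We study the system
\begin{equation}\label{sys}
\dot x=f(x)+\varepsilon g(x,t;T,\varepsilon),\qquad g(x,t+T;T,\varepsilon)=g(x,t;T,\varepsilon),
\end{equation}
on an open subset of $\R^n$, where $\varepsilon\ge0$ is small and $T>0$ is the forcing period. The limit $\varepsilon=0$ has a first integral $H$, that is, $\langle DH,f\rangle\equiv0$, with $DH$ denoting the gradient. The motivating case is a mechanical system with $x=(q,\dot q)$, mass matrix $M(q)$, potential $V(q)$ and non-conservative forces $\varepsilon Q$, for which
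\begin{equation}\label{mech}
H=\tfrac12\langle\dot q,M(q)\dot q\rangle+V(q),\qquad g=\big(0,\,M^{-1}(q)Q\big).
\end{equation}

We fix $r\ge2$ and assume that $f$, $g$ and $DH$ are of class $C^{r-1}$ in all their arguments. As usual, smoothness at $\varepsilon=0$ means that $g$ extends to small negative $\varepsilon$. This is somewhat less than is required in \cite{CH}, where $f$ is $C^r$ and $g$ is $C^r$ in all arguments but $t$.\footnote{The smoothness of $H$ is left implicit in \cite{CH}. In the mechanical case it follows from $f\in C^r$. Indeed, $M^{-1}DV$ and the Christoffel symbols $\Gamma^a_{ij}$ of $M$ are then $C^r$, and the identity $\partial_kM_{ij}=\sum_a(M_{aj}\Gamma^a_{ki}+M_{ia}\Gamma^a_{kj})$ bootstraps $M$, and hence $V$, to class $C^{r+1}$.}

The solution of (\ref{sys}) with initial value $\xi$ at $t=0$ is written $x(t;\xi,T,\varepsilon)$, or $x_0(t;\xi)$ when $\varepsilon=0$. It is a $C^{r-1}$ function of all its arguments on an open domain, and the matrix $Y(t;\xi)=D_\xi x_0(t;\xi)$ is invertible \cite[Chapters 2--3]{Teschl}.

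\section{Resonant perturbation of a normal periodic orbit}

Let $\Z$ be a periodic orbit of the conservative limit with minimal period $\tau>0$. We fix a point $p\in\Z$ and coprime positive integers $m$ and $l$, and write $\Pi(p)=Y(\tau;p)$ for the monodromy matrix. The following notion is due to \cite{SM}.

\begin{definition}\label{normal}
The orbit $\Z$ is $m$-normal if either
\begin{enumerate}[label=(\alph*),nosep]
\item $\dim\ker(\Pi^m(p)-I)=1$, or
\item $\dim\ker(\Pi^m(p)-I)=2$ and $f(p)\notin\operatorname{range}(\Pi^m(p)-I)$.
\end{enumerate}
\end{definition}

The choice of $p$ is immaterial: for $z=x_0(s;p)$, the matrix $Y(s;p)$ conjugates $\Pi(p)$ to $\Pi(z)$ and maps $f(p)$ to $f(z)$.

As in \cite{CH}, the data of the problem include the family of periodic orbits through $\Z$ (see Remark \ref{family}) and a function $L$ that labels its members. Thus we are given a $C^1$ curve $\lambda\mapsto(p_\lambda,\theta_\lambda)$, equal to $(p,m\tau)$ at $\lambda=\lambda_0$, and a scalar $C^{r-1}$ function $L$, defined near $\Z\times\{m\tau\}$, such that
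\begin{equation}\label{label}
x_0(\theta_\lambda;p_\lambda)=p_\lambda,\qquad L\big(x_0(s;p_\lambda),\theta_\lambda\big)=\lambda
\end{equation}
for all $s$ and all $\lambda$ near $\lambda_0$. The common choices of $L$ are the period and the energy, wherever these parametrise the family.

\subsection{The persistence criterion}

We seek responses of period $\theta=lT$ that carry the same label as $\Z$, that is, solutions $(\xi,\theta)$ of
\begin{equation}\label{problem}
x(\theta;\xi,\theta/l,\varepsilon)=\xi,\qquad L(\xi,\theta)=\lambda_0 .
\end{equation}
The Melnikov function of this problem is the $m\tau$-periodic $C^{r-1}$ function
\begin{equation}\label{mel}
\Mel(s)=\int_0^{m\tau}\big\langle DH(x_0(t+s;p)),\,g(x_0(t+s;p),t;m\tau/l,0)\big\rangle\,dt .
\end{equation}
We call a zero of $\Mel$ \emph{topologically transverse} if $\Mel$ changes sign there. More precisely, $\Mel$ must take both signs in every neighbourhood of the connected component of the zero set containing that zero. For an isolated zero this is an ordinary sign change; section \ref{ex} shows why components must be allowed in general.

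\begin{theorem}[Cenedese and Haller \cite{CH}]\label{main}
Let $\Z$ be $m$-normal and let $L$ satisfy (\ref{label}).
\begin{enumerate}[label=(\roman*)]
\item If $\Mel(s_0)=0$ and $D\Mel(s_0)\ne0$, then $\Z$ persists smoothly. That is, for small $\varepsilon\ge0$, problem (\ref{problem}) has a $C^{r-1}$ branch of solutions
\[
\xi(\varepsilon)=x_0(s_0;p)+O(\varepsilon),\qquad \theta(\varepsilon)=lT(\varepsilon)=m\tau+O(\varepsilon).
\]
For small $\varepsilon>0$, there is no other solution in a fixed neighbourhood of $(x_0(s_0;p),m\tau)$.
\item Under the assumption of (i), $\Mel$ has a further, topologically transverse zero in $(s_0,s_0+m\tau)$.
\item If $\Mel$ is bounded away from zero, then $\Z$ does not persist. In fact, for some $\delta>0$, system (\ref{sys}) has no $lT$-periodic solution with $\operatorname{dist}(x(0),\Z)<\delta$, $|lT-m\tau|<\delta$ and $0<\varepsilon<\delta$.
\end{enumerate}
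\end{theorem}

We prove Theorem \ref{main} in Appendix \ref{app}. The statement is slightly stronger than the original in two respects. Uniqueness holds in a neighbourhood independent of $\varepsilon$, and \textit{(iii)} excludes all nearby responses, whether or not they lie on a smooth branch (cf.\ Remark A.1 of \cite{CH}).

\begin{remark}
Perturbations of the form $g(x,\dot x,t;T,\varepsilon)$, also admitted in \cite{CH}, are covered. Solving the equation of motion for $\dot x$ near $f(x)$ gives a system of the form (\ref{sys}), whose perturbation at $\varepsilon=0$ is $g(x,f(x),t;T,0)$.
\end{remark}

\subsection{The role of energy balance in mechanical systems}

In the case (\ref{mech}) we have $\langle DH,g\rangle=\langle\dot q,Q\rangle$, so $\Mel$ is the work done by $Q$ along the conservative orbit. The proof explains why this one number suffices. By normality, the linearised periodicity equations leave only two directions undetermined: a move along the backbone curve and a shift of phase. The label $L$ fixes the first. The condition of zero net work fixes the second, precisely when $D\Mel(s_0)\neq0$. The same equations are also unable to remove a mismatch along the energy gradient, but a trajectory that receives no net work cannot have such a mismatch.

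\section{Example}\label{ex}

Consider $\ddot q+q=\varepsilon Q$ with $p=(1,0)$ and $m=l=1$. Here $\Pi(p)=I$, so the orbit falls under case \textit{(b)} of Definition \ref{normal}, and we may take $L=H$. Write $(q,\dot q)=R(\cos\vartheta,-\sin\vartheta)$ away from the origin. For any smooth $2\pi$-periodic function $\varphi$, the force
\[
Q=\frac{\dot q}{\pi}\,\varphi\Big(\vartheta-\frac{2\pi t}{T}\Big)
\qquad\text{gives}\qquad
M^{1:1}(s)=\frac1\pi\int_0^{2\pi}\sin^2(t+s)\,\varphi(s)\,dt=\varphi(s).
\]
Now let $\varphi$ have a simple zero at $0$, be positive on $(0,2)$, vanish on $[2,4]$ and be negative on $(4,2\pi)$. The second sign change then takes place across the interval $[2,4]$, and at no single point. Statement \textit{(ii)} must therefore be read as defined above, unless the zeros of $\Mel$ are known to be isolated.

\section{Conclusion}

We have derived the Melnikov criterion of \cite{CH} from the exact energy balance and one application of the implicit function theorem. The Melnikov function needs no separate computation, because it is the value of the work integral at $\varepsilon=0$. Normality enters only through a dimension count, after which its two cases and all choices of $L$ are treated alike. Like the original result, our analysis is confined to normal orbits and does not address stability, for which we refer to \cite{CH2}.

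\appendix
\section{Proof of the theorem in section 3}\label{app}

\subsection{Preparatory identities}

For $(\xi,\theta,\varepsilon)$ near $\Z\times\{m\tau\}\times\{0\}$, abbreviate $x(t)=x(t;\xi,\theta/l,\varepsilon)$ and define the $C^{r-1}$ maps
\[
X(\xi,\theta,\varepsilon)=x(\theta),\qquad
W(\xi,\theta,\varepsilon)=\int_0^\theta\big\langle DH(x(t)),\,g(x(t),t;\theta/l,\varepsilon)\big\rangle\,dt .
\]
Integrating $\frac{d}{dt}H(x(t))=\varepsilon\langle DH,g\rangle$ yields the exact energy balance
\begin{equation}\label{balance}
H(X(\xi,\theta,\varepsilon))-H(\xi)=\varepsilon W(\xi,\theta,\varepsilon),
\end{equation}
while comparison with (\ref{mel}) shows that
\begin{equation}\label{WM}
W(x_0(s;p),m\tau,0)=\Mel(s).
\end{equation}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of (i)]
Set $z=x_0(s_0;p)$, $u=DH(z)$ and $A=\Pi^m(z)-I$. Differentiating $H(x_0(t;\xi))=H(\xi)$ at $\xi=z$ gives $Y(t;z)^\top DH(x_0(t;z))=u$. Hence $u\ne0$, since otherwise $DH$ would vanish along $\Z$ and $\Mel$ would be identically zero. Taking $t=m\tau$ gives $A^\top u=0$.

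We introduce a scalar unknown $\nu$ and consider the $n+2$ equations
\begin{equation}\label{F}
F(\xi,\theta,\nu,\varepsilon):=
\begin{pmatrix}
X(\xi,\theta,\varepsilon)-\xi-\nu u\\
L(\xi,\theta)-\lambda_0\\
W(\xi,\theta,\varepsilon)
\end{pmatrix}=0
\end{equation}
in the $n+2$ unknowns $(\xi,\theta,\nu)$. By (\ref{label}) and (\ref{WM}), $F$ vanishes at $(z,m\tau,0,0)$.

\medskip
\emph{Step 1: near this point, (\ref{F}) is equivalent to (\ref{problem}) for $\varepsilon>0$.}
If $F=0$, then (\ref{balance}) gives $H(\xi+\nu u)=H(\xi)$. Since $\langle DH,u\rangle>0$ on a ball around $z$, the function $H$ is strictly increasing in the direction $u$ there. Thus $\nu=0$ and (\ref{problem}) holds. Conversely, a solution of (\ref{problem}) with $\varepsilon>0$ has $W=0$ by (\ref{balance}), and so solves (\ref{F}) with $\nu=0$.

\medskip
\emph{Step 2: the Jacobian of $F$ in $(\xi,\theta,\nu)$ is invertible at this point.}
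Let $(v,\sigma,\rho)$ belong to its kernel. As $X(\xi,\theta,0)=x_0(\theta;\xi)$, this means that
\begin{equation}\label{kernel}
Av+\sigma f(z)=\rho u,\qquad dL(v,\sigma)=0,\qquad dW(v,\sigma)=0,
\end{equation}
where $dL$ and $dW$ are the differentials in $(\xi,\theta)$ at $(z,m\tau)$, $\varepsilon=0$. Both $Av$ and $f(z)$ are orthogonal to $u$. Therefore $\rho=0$, and $(v,\sigma)$ lies in the space
\[
K=\{(v,\sigma):Av+\sigma f(z)=0\}.
\]
Normality gives $\dim K\le2$. Indeed, in case \textit{(a)} we have $\dim K\le\dim\ker A+1=2$, and in case \textit{(b)} we have $K=\ker A\times\{0\}$.

The conservative family supplies two vectors of $K$. Every point $(\xi,\theta)=(x_0(s;p_\lambda),\theta_\lambda)$ satisfies $x_0(\theta;\xi)=\xi$, so the derivatives $w_s$ and $w_\lambda$ of this point at $(s_0,\lambda_0)$ belong to $K$. Differentiating (\ref{label}) and (\ref{WM}), we find
\begin{equation}\label{two}
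\begin{pmatrix} dL(w_s)& dL(w_\lambda)\\ dW(w_s)& dW(w_\lambda)\end{pmatrix}
=\begin{pmatrix}0&1\\ D\Mel(s_0)&*\end{pmatrix}.
\end{equation}
This matrix is invertible. Hence $w_s$ and $w_\lambda$ form a basis of $K$, and the last two equations in (\ref{kernel}) force $(v,\sigma)=0$.

\medskip
By Step 2 and the implicit function theorem, the zeros of $F$ in a neighbourhood of $(z,m\tau,0,0)$ form a single $C^{r-1}$ curve parametrised by $\varepsilon$. By Step 1, this curve is the required branch, and it is locally unique.
\end{proof}

\begin{proof}[Proof of (ii)]
Up to a change of sign, $D\Mel(s_0)>0$. By periodicity, there are points $s_0<s_1<s_2<s_0+m\tau$ with $\Mel(s_1)>0>\Mel(s_2)$. Put
\[
b=\inf\{s\in[s_1,s_2]:\Mel(s)<0\},\qquad a=\sup\{s\in[s_1,b]:\Mel(s)>0\}.
\]
Then $\Mel$ vanishes on $[a,b]$, takes positive values arbitrarily close to $a$ and takes negative values arbitrarily close to $b$. Thus $a$ is a topologically transverse zero.
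\end{proof}

\begin{proof}[Proof of (iii)]
By (\ref{WM}), the continuous function $W$ has no zero on the compact set $\Z\times\{m\tau\}\times\{0\}$, and hence none on a uniform neighbourhood of it. There, (\ref{balance}) gives $X\ne\xi$ whenever $\varepsilon>0$.
\end{proof}

The proof is now complete. The two remarks below are not used in it.

\begin{remark}\label{family}
The existence of the family in (\ref{label}), known from \cite{SM,MA}, follows from the same computation whenever $DH(p)\ne0$. Take $z=p$ and keep only the first row of (\ref{F}), with $\varepsilon=0$. Its derivative maps $\R^{n+2}$ to $\R^n$ with kernel $K\times\{0\}$ of dimension at most two, and is therefore onto. The zero set is then locally a surface, on which $\nu=0$ as in Step 1. The hyperplane $\langle f(p),\xi-p\rangle=0$ is transverse to the tangent vector $(f(p),0,0)$, so it cuts this surface in a curve $(p_\lambda,\theta_\lambda)$.
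\end{remark}

\begin{remark}
The study of folds and isolas in \cite{CH} starts from a scalar bifurcation function, which can also be recovered. Let $z=x_0(s_0;p)$ be any point of $\Z$ with $u=DH(z)\ne0$. Replace the last row of (\ref{F}) by the phase condition $\langle f(z),\xi-x_0(s;p)\rangle=0$, which each $\xi$ near $z$ satisfies for exactly one $s$ near $s_0$. In (\ref{two}), the entry $D\Mel(s_0)$ becomes $|f(z)|^2\neq0$. We can thus solve for $(\xi,\theta,\nu)$ as $C^{r-1}$ functions of $(s,\varepsilon)$, equal to $(x_0(s;p),m\tau,0)$ at $\varepsilon=0$. Along this solution, set
\[
B(s,\varepsilon)=W(\xi,\theta,\varepsilon)=\Mel(s)+O(\varepsilon).
\]
By (\ref{balance}), $H(\xi+\nu u)-H(\xi)=\varepsilon B$. For $\varepsilon>0$, therefore, $\nu=0$ if and only if $B=0$, and the solutions of (\ref{problem}) near $(z,m\tau)$ correspond one-to-one to the zeros of $B(\cdot,\varepsilon)$.
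\end{remark}

\end{document}
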